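\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf A Donsker Theorem for the Geometry\\ of Gaussian Excursion Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Euler characteristic and the other Lipschitz--Killing curvatures of the excursion sets of a smooth stationary Gaussian field on $[0,R]^d$, together with its critical point counts, as \emph{functions of the level}. We prove that these curves satisfy a joint central limit theorem in the uniform norm on the whole line whenever the spectral density is bounded and continuous at the origin. This covers every integrable covariance, without isotropy or non-degeneracy assumptions. The proof rests on a modulus of continuity for the remainders of the chaos expansion, in space and level, which holds as soon as the covariance tends to zero. For monochromatic random waves, the same estimate shows that all the curves are governed, uniformly in the level, by one Gaussian variable.

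\medskip\noindent{\bf AMS 2020:} 60G60, 60F17, 60D05, 60G15.
\end{abstract}

\section{Introduction}

\subsection{Overview and motivation}

Let $f$ be a smooth stationary Gaussian field on $\R^d$. At a fixed level $u$, the geometry of $\{f\geq u\}\cap[0,R]^d$ has well understood fluctuations as $R\to\infty$. Central limit theorems (CLTs) are known for level curves \cite{KL01}, the Euler characteristic \cite{EL16}, all Lipschitz--Killing curvatures \cite{Mul17,KV18} and the number of critical points \cite{Nic17}; see \cite{Gas25,AGLS25,McA26} for recent developments. In cosmology and topological data analysis, however, one observes the entire curve obtained by varying $u$. Confidence bands and Kolmogorov--Smirnov tests for this curve require an analogue of Donsker's theorem on empirical distribution functions.

Such an analogue is known in special cases. Meschenmoser and Shashkin treated the excursion volume of associated fields \cite{MS11}, and the area of Gaussian level surfaces in a Hilbert space topology \cite{MS13}. Shashkin \cite{Sha13} then obtained convergence of the area in a space of continuous functions; see also the survey \cite{Spo14}. The closest result on topological quantities is due to Hirsch and Lachi\`eze-Rey \cite{HL24}. They prove a functional CLT in the level for Betti numbers, for moving averages of white noise with fast decay. To our knowledge, the problem has remained open for the Euler characteristic, the intermediate curvatures and the critical values under the integrability conditions of the fixed-level theory.

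Theorem~\ref{thm:main} solves it for smooth fields, in every dimension and for all these functionals at once. The main step, Theorem~\ref{thm:mod}, needs no rate of decay of correlations. It therefore also applies to monochromatic waves (Theorem~\ref{thm:wave}), where it gives a uniform reduction principle in the sense of Dehling and Taqqu \cite{DT89}. For random spherical harmonics, such principles were proved uniformly for the excursion area \cite{MW11}, and at fixed levels for the Euler characteristic and the critical values \cite{CM18,CM20}.

We also control the space variable. At a fixed level, spatial tightness of nodal and critical point measures is due to Gass and Peccati \cite{GP25}, for fields with square-integrable correlations and non-degenerate jets of high order; see \cite{MPZ26} for partial sums of Gaussian functionals. Like \cite{GP25}, we estimate moments over boxes of arbitrary shape by Kac--Rice formulae, and interpolate between low and high moments. For empirical processes of subordinated Gaussian sequences, the corresponding Donsker theorem is due to Cs\"org\H{o} and Mielniczuk \cite{CsM96}.

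\subsection{Notation}

We write $T_R=[0,R]^d$ and $[0,Rt]=\prod_i[0,Rt_i]$ for $t\in[0,1]^d$. For $z\in\Z^d$, we put $Q_z=z+[0,1)^d$. Lebesgue measure is denoted by $|A|$, and the norm of $L^p(\mathbb P)$ by $\|\cdot\|_p$. For a linear subspace $E$ of $\R^d$, $\nabla_E$ and $\nabla_E^2$ are the gradient and the Hessian along $E$.

Levels range over $\overline\R=[-\infty,\infty]$. We measure sets of levels with the Gaussian law $\mu=\mathcal N(0,4)$, and equip $[0,1]^d\times\overline\R$ with the distance
\[
\operatorname{dist}\big((t,u),(t',u')\big)=\max\big\{|t-t'|_\infty,\ \mu([u\wedge u',u\vee u'])\big\}.
\]
Convergence in law \emph{in the uniform norm} means weak convergence in the space of bounded functions \cite[Section 1.5]{VW96}. Constants $C$ may change from line to line. They never depend on $R$, on the levels, or on the sets being measured.

\subsection{Setting}

Throughout, $f$ is a centered stationary Gaussian field on $\R^d$ with $C^\infty$ paths, unit variance and covariance $K$. We use two assumptions.
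\begin{itemize}
\item[$(H1)$] $K(x)\to0$ as $|x|\to\infty$.
\item[$(H2)$] $K(x)=\int e^{i\lambda\cdot x}S(\lambda)\,\dd\lambda$, where $S$ is bounded on $\R^d$ and continuous at $0$.
\end{itemize}
Assumption $(H2)$ implies $(H1)$. It holds if $K\in L^1$, as for the Bargmann--Fock field, and also for band-limited fields whose spectral measure is uniform on a ball or an annulus. The \emph{monochromatic wave} in dimension $d\geq2$, whose spectral measure is uniform on the unit sphere, satisfies $(H1)$ but not $(H2)$.

\medskip\noindent\emph{Correlations.} Write the jet $J(x)=(f,\nabla f,\nabla^2f)(x)$ as the image, under a fixed injective linear map, of a standard Gaussian vector $Y(x)\in\R^\ell$ with $Y_1=f$. Set
\[
\rho(z)=\sup_{x\in Q_z,\ x'\in Q_0}\big\|\E[Y(x)Y(x')^T]\big\|_{\rm op},
\qquad
\sigma_m(R)=\sum_{z\in\Z^d,\ |z|_\infty\leq R}\rho(z)^m .
\]
Thus $\rho\leq\rho(0)=1$ and $\sigma_m\geq1$. All derivatives of $K$ are bounded, so $(H1)$ gives $\rho(z)\to0$ by interpolation. It also forces $\nabla f(0)$ to be non-degenerate, since otherwise $K$ would be constant on a line. Under $(H2)$, $\int|\lambda|^{2s}S^2\leq\|S\|_\infty\int|\lambda|^{2s}S<\infty$ for every $s\geq 0$. Sobolev's inequality on unit cubes then yields
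\begin{equation}\label{eq:l2}
\sum_{z\in\Z^d}\rho(z)^2<\infty .
\end{equation}

\noindent\emph{Geometric functionals.} For $0\leq j\leq d$, let $L_j(R,u)$ be the $j$-th Lipschitz--Killing curvature of $\{f\geq u\}\cap T_R$; see \cite{AT07}. In particular, $L_0$ is the Euler characteristic, $2L_{d-1}$ the boundary area and $L_d$ the volume. At the finitely many critical values of $f$ on $T_R$ and its faces, we define $L_j$ by right-continuity in $u$. Let $N_j(R,u)$ be the number of critical points of index $j$ in $T_R$ with value larger than $u$. We study
\[
\mathbf X_R(u)=\big(L_0,\ldots,L_d,N_0,\ldots,N_d\big)(R,u).
\]

These functionals will be expressed through one family of signed measures on $\R^d\times\R$. For a linear subspace $E$ and a Borel function $w$ with $|w|\leq1$, put
\begin{equation}\label{eq:nu}
\nu_{E,w}(B)=\int_{E^\perp}\ \sum_{x\in b+E:\ \nabla_Ef(x)=0}w(J(x))\,\one_B(x,f(x))\ \dd b .
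\end{equation}
For $E=\R^d$ this is a sum over the critical points of $f$, and for $E=\{0\}$ it is a Lebesgue integral. A \emph{Morse measure} is a mixture $\nu=\int\nu_{E_a,w_a}\,\pi(\dd a)$ of a measurable family of such measures, where $\pi$ is finite and deterministic.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume $(H2)$, and let $R\to\infty$.
\begin{itemize}
\item[(i)] The process $R^{-d/2}(\mathbf X_R-\E\mathbf X_R)$ converges in law, in the uniform norm on $\overline\R$, to a continuous centered Gaussian process with values in $\R^{2d+2}$.
\item[(ii)] For every Morse measure $\nu$, the field
\[
(t,u)\longmapsto R^{-d/2}(\nu-\E\nu)\big([0,Rt]\times(u,\infty)\big)
\]
converges in law, in the uniform norm on $[0,1]^d\times\overline\R$, to a continuous centered Gaussian field with covariance of the form $\Gamma(u,u')\prod_i(t_i\wedge t_i')$. The convergence is joint for finitely many Morse measures.
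\end{itemize}
In both cases, all moments of the uniform norm converge.
\end{theorem}

\begin{remark}
The normalization $R^{d/2}$ requires $K\in L^2$. Indeed, for $u\neq0$ the second chaos of $L_d(R,u)$ has variance $c(u)\iint_{T_R^2}K(x-y)^2\,\dd x\,\dd y$, with $c(u)>0$. Beyond \eqref{eq:l2}, we use $(H2)$ only for the first chaos. We make no attempt to minimize the smoothness of $f$, and we do not claim that the limiting variance is positive at every level.
\end{remark}

Here is a direct counterpart of Donsker's theorem. Let $N_R$ be the number of critical points of $f$ in $T_R$, and let $\mathsf F_R$ be the empirical distribution function of their values. By stationarity, $\mathsf F(u)=\E[N_R\mathsf F_R(u)]/\E N_R$ does not depend on $R$.

\begin{corollary}\label{cor:ks}
Under $(H2)$, $\sqrt{N_R}\,(\mathsf F_R-\mathsf F)$ converges in law, in the uniform norm, to a continuous centered Gaussian process. In particular, the Kolmogorov--Smirnov statistic of the critical values has a limit law.
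\end{corollary}

For monochromatic waves the fluctuations are larger, and the limit has rank one.

\begin{theorem}\label{thm:wave}
Let $f$ be the monochromatic wave in dimension $d\geq2$. Let $X_R$ be any coordinate of $\mathbf X_R$, and $M(u)=\lim_R R^{-d}\,\E X_R(u)$. For all $p\geq1$ and $R\geq2$,
\[
\Big\|\sup_{u\in\R}\Big|X_R(u)-\E X_R(u)+\frac{uM'(u)}2\int_{T_R}(f^2-1)\Big|\Big\|_p
\leq C\begin{cases}R^{5/4},&d=2,\\ R^{3/2}\sqrt{\log R},&d=3,\\ R^{d/2},&d\geq4.\end{cases}
\]
Consequently $R^{-(d+1)/2}(X_R-\E X_R)$ converges in law, in the uniform norm, to $u\mapsto uM'(u)\mathcal Z$. Here $\mathcal Z$ is a non-degenerate centered Gaussian variable, common to all coordinates.
\end{theorem}

Both theorems come from the next estimate. Given a Morse measure $\nu$ and $m\geq1$, let $\bar\nu_m$ be obtained from $\nu$ by removing its projections on the Wiener chaoses of orders $0,\ldots,m-1$. A pathwise formula is given in \eqref{eq:bar}. Set
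\[
\xi_R(t,u)=\frac{\bar\nu_m\big([0,Rt]\times(u,\infty)\big)}{\sqrt{R^d\sigma_m(R)}}.
\]

\begin{theorem}\label{thm:mod}
Assume $(H1)$. For all $m\geq1$, $p\geq1$ and $0<\beta<1/2$, there is $C$ such that
\[
\Big\|\sup_{\operatorname{dist}(s,s')\leq\eta}|\xi_R(s)-\xi_R(s')|\Big\|_p\leq C\,(\eta+R^{-d})^\beta,
\qquad R\geq1,\quad 0<\eta\leq1 .
\]
In particular, $\sup|\xi_R|$ is bounded in every $L^p$.
\end{theorem}

Moments of $\bar\nu_m$ involve Kac--Rice densities, which are singular when points collide. We only evaluate them at well separated points. An algebraic inequality, \eqref{eq:newton} below, bounds all other terms by a power of a sum of squares, for which no cancellation is needed.

\section{Proof}

Assumption $(H1)$ is in force from now on. In Sections~\ref{ss:kr}--\ref{ss:chain} we take $\nu=\nu_{E,w}$, and all constants are uniform in $E$ and $w$. The estimates then extend to Morse measures by Minkowski's inequality.

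\subsection{Kac--Rice formula and chaos projections}\label{ss:kr}

Let $\gamma$ be the standard Gaussian measure on $\R^\ell$. We regard functions of the jet as functions of $y\in\R^\ell$. Let $\gamma_E$ be the standard Gaussian measure on the subspace $\{\nabla_Ef=0\}$ of $\R^\ell$, and let $p_E$ be the density of $\nabla_Ef(0)$ at $0$. The numbers $p_E$ are bounded uniformly in $E$. For a Borel set $I\subset\R$, define
\[
G_I(\dd y)=p_E\,w\,|\det\nabla_E^2f|\,\one_I(y_1)\,\gamma_E(\dd y),
\]
where $p_E$ and the determinant equal $1$ if $E=\{0\}$. For a signed measure $G$, put $\|G\|=\int e^{|y|^2/4}\,\dd|G|$. Since $f(0)$ is independent of $\nabla f(0)$, under $\gamma_E$ the coordinate $y_1$ is standard normal and independent of the others. Hence
\begin{equation}\label{eq:G}
\|G_I\|\leq C\int_I(1+|u|)^de^{-u^2/4}\,\dd u\leq C\mu(I).
\end{equation}

We call $G_I$ the \emph{kernel} of the random measure $A\mapsto\nu(A\times I)$. If $h$ has polynomial growth, the kernel of $A\mapsto\int_Ah(Y(x))\,\dd x$ is $h\gamma$. We extend this terminology by linearity.

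Let $X_1,\ldots,X_k$ have kernels $G_1,\ldots,G_k$, and let $A_1,\ldots,A_k$ be bounded Borel sets. Suppose that $(Y(x_1),\ldots,Y(x_k))$ is non-degenerate on the closure of $\prod_iA_i$, with density $\Lambda_x$ relative to $\gamma^{\otimes k}$. The Kac--Rice formula reads
\begin{equation}\label{eq:kr}
\E\prod_{i=1}^kX_i(A_i)=\int_{\prod_iA_i}\int\Lambda_x(y)\prod_{i=1}^kG_i(\dd y_i)\,\dd x .
\end{equation}
This is the weighted Rice formula \cite[Theorems 6.2 and 6.4]{AW09}, applied to $(\nabla_Ef(x_i))_i$ on a product of slices and integrated over the slices. It extends from continuous to Borel weights by monotone classes. Its hypothesis that there are almost surely no degenerate zeros holds by \cite[Proposition 6.5]{AW09}. In the same way, if $X$ has kernel $G$ and $P$ is a polynomial in finitely many variables of the Gaussian space of $f$, then
\begin{equation}\label{eq:kr1}
\E[X(A)P]=\int_A\int\E[P\mid Y(x)=y]\,G(\dd y)\,\dd x .
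\end{equation}

Let $(H_a)$ be the orthonormal Hermite basis of $L^2(\gamma)$, and put $G^{(q)}=\sum_{|a|=q}(\int H_a\,\dd G)H_a$. Define
\begin{equation}\label{eq:bar}
\bar\nu_m(A\times I)=\nu(A\times I)-\sum_{q<m}\int_AG_I^{(q)}(Y(x))\,\dd x .
\end{equation}
By \eqref{eq:G}, $|G_I^{(q)}(y)|\leq C_q\,\mu(I)(1+|y|)^q$. So the kernel of $\bar\nu_m(\cdot\times I)$ has norm at most $C\mu(I)$. It annihilates polynomials of degree less than $m$. By \eqref{eq:kr1}, $\bar\nu_m(A\times I)$ is therefore orthogonal to the chaoses of order less than $m$, and the terms subtracted in \eqref{eq:bar} are the chaos projections. Square integrability is part of Lemma~\ref{lem:local} below. Finally, $|\bar\nu_m|$ is dominated by the positive measure
\begin{equation}\label{eq:star}
\nu^*(A\times I)=\nu_{E,1}(A\times I)+C\mu(I)\int_A(1+|Y(x)|)^m\,\dd x,
\end{equation}
whose kernel also has norm at most $C\mu(I)$.

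\subsection{Local moment estimate}

For fields with non-degenerate jets, the moments of the number of critical points are finite by \cite{GS24,AL25}. That hypothesis fails for monochromatic waves, so we give a direct argument. It follows Yomdin's idea \cite{Yom85} of combining Taylor approximation with B\'ezout's theorem.

\begin{lemma}\label{lem:local}
For every $p\geq1$, $\|\nu^*(Q_0\times\R)\|_p\leq C$.
\end{lemma}

\begin{proof}
The second term of \eqref{eq:star} has all moments, and the case $E=\{0\}$ is trivial. Let $k=\dim E\geq1$. By Minkowski's inequality, it suffices to bound the moments of the number $N$ of zeros of $g=\nabla_Ef$ in $(b+E)\cap Q_0$, uniformly in $E$ and $b$.

Fix an integer $r\geq6$ and let $\varepsilon>0$ be small. By the Kac--Rice formula, the expected number of zeros at which the least singular value of $Dg$ is at most $\varepsilon$ is $O(\varepsilon)$, since there $|\det Dg|\leq\varepsilon\|Dg\|^{k-1}$. The $C^{r+1}$ norm of $f$ on a fixed large ball is integrable. Thus, outside an event of probability $C\varepsilon$, there is no such zero and this norm is at most $1/\varepsilon$. We work outside that event.

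Put $\tau=c\varepsilon^2$, with $c$ small. If $x_0$ is a zero, then $\|Dg-Dg(x_0)\|\leq\varepsilon/4$ on the closed ball $B(x_0,2\tau)$ of the slice, so $g$ is injective there. The balls $B(x_0,\tau)$ around distinct zeros are therefore disjoint.

Cover the slice of $Q_0$ by $O(h^{-k})$ cubes of side $h=\varepsilon^{5/(r-1)}\geq\tau$. Let $P$ be the Taylor polynomial of $g$ of degree $r-1$ at the center of one cube. On the $h$-neighborhood of that cube,
\[
\|g-P\|_{C^1}\leq C\varepsilon^{-1}h^{r-1}=C\varepsilon^4 .
\]
If $x_0$ is a zero in the cube, the map $x\mapsto x-Dg(x_0)^{-1}P(x)$ is $\frac12$-Lipschitz on $B(x_0,\tau)$, and it moves $x_0$ by at most $C\varepsilon^3\leq\tau/2$. Its fixed point is a non-degenerate zero of $P$ in this ball. By B\'ezout's theorem, $P$ has at most $r^k$ non-degenerate zeros. Summing over the cubes,
\[
\mathbb P\big(N>C\varepsilon^{-5d/(r-1)}\big)\leq C\varepsilon .
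\]
Since $r$ is arbitrary, all moments of $N$ are bounded.
\end{proof}

\subsection{Decorrelation estimate}

The next lemma is a version, for singular kernels, of the classical bounds on products of functions of weakly correlated Gaussian vectors \cite{Taq77,BS13}.

\begin{lemma}\label{lem:sep}
Let $k\geq2$, $m\geq0$ and $\kappa=1/(4k)$. Let $Y^1,\ldots,Y^k$ be jointly Gaussian, each with law $\gamma$. Write $C_{ij}=\E[Y^i(Y^j)^T]$, and assume that
\[
r_i:=\max_{j\neq i}\|C_{ij}\|_{\rm op}\leq\kappa\qquad\text{for all } i.
\]
Let $\Lambda$ be their joint density relative to $\gamma^{\otimes k}$. If $G_1,\ldots,G_k$ have finite norm and annihilate polynomials of degree less than $m$, then
\begin{equation}\label{eq:sep}
\Big|\int\Lambda\prod_i\dd G_i\Big|\leq C\prod_i\|G_i\|\,(r_i/\kappa)^{m/2}.
\end{equation}
For $k=2$, arbitrary $G_1,G_2$ of finite norm, and $q\geq1$,
\begin{equation}\label{eq:two}
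\big|\E[G_1^{(q)}(Y^1)\,G_2^{(q)}(Y^2)]\big|\leq C\|G_1\|\|G_2\|\,(r_1/\kappa)^q .
\end{equation}
The constants depend only on $k$ and $\ell$.
\end{lemma}

\begin{proof}
For $\zeta\in\mathbb C^k$, let $\Sigma(\zeta)$ be the symmetric matrix with identity diagonal blocks and off-diagonal blocks $\Sigma_{ij}=\zeta_i\zeta_jC_{ij}/\sqrt{r_ir_j}$, read as $0$ if $C_{ij}=0$. On the polydisc $|\zeta_i|\leq\sqrt\kappa$ we have $\|\Sigma-\mathrm{Id}\|_{\rm op}\leq1/4$, and hence $\|\Sigma^{-1}-\mathrm{Id}\|_{\rm op}\leq1/3$. The function
\[
\Lambda_\zeta(y)=(\det\Sigma)^{-1/2}\exp\big(-\tfrac12y^T(\Sigma^{-1}-\mathrm{Id})y\big)
\]
is thus holomorphic in $\zeta$ and bounded by $Ce^{|y|^2/6}$. It equals $\Lambda$ at $\zeta=(\sqrt{r_i})_i$. So $\Psi(\zeta)=\int\Lambda_\zeta\prod_i\dd G_i$ is holomorphic, and $|\Psi|\leq C\prod_i\|G_i\|$ on the polydisc.

The Fourier transform of $\Lambda_\zeta\,\gamma^{\otimes k}$ is
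\[
e^{-|\lambda|^2/2}\exp\Big(-\sum_{i<j}\lambda_i^T\Sigma_{ij}\lambda_j\Big).
\]
The second factor depends on $(\zeta_i,\lambda_i)$ only through $\zeta_i\lambda_i$. By Fourier inversion, the coefficient of $\prod_i\zeta_i^{q_i}$ in $\Lambda_\zeta$ is a linear combination of products $\prod_iH_{a_i}(y_i)$ with $|a_i|=q_i$. Hence $\Psi$ is divisible by $\prod_i\zeta_i^m$, and the maximum principle for the quotient gives \eqref{eq:sep}.

For $k=2$, the same description shows that the term of bidegree $(q,q)$ in $\Psi$, evaluated at $(\sqrt{r_1},\sqrt{r_2})$, is the expectation in \eqref{eq:two}. Cauchy's inequality bounds this term.
\end{proof}

\subsection{Moment estimate on product sets}

\begin{proposition}\label{prop:box}
Fix $m\geq1$, $p\geq1$ and $\theta\in(0,1)$. Let $R\geq 1$, let $A\subset T_R$ and $I\subset\R$ be Borel sets, and put $v=R^{-d}|A|\,\mu(I)$. Then
\[
\|\bar\nu_m(A\times I)\|_p\leq C\sqrt{\sigma_m(R)\,(1+R^dv^\theta)},
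\qquad
\|\nu^*(A\times I)\|_p\leq C(1+R^dv^\theta).
\]
\end{proposition}

\begin{proof}
We may assume that $p$ is an even integer. Choose an integer $L$ such that $\rho(z)\leq1/(4p)$ whenever $|z|_\infty\geq L$. By Minkowski's inequality, it suffices to sum over the cubes $Q_z$ that meet $T_R$ and whose index lies in one class modulo $L\Z^d$. All sums below run over these $z$. Put
\[
X_z=\bar\nu_m((A\cap Q_z)\times I),\qquad X_z^*=\nu^*((A\cap Q_z)\times I),\qquad\delta_z=|A\cap Q_z|\,\mu(I).
\]
Then $|X_z|\leq X_z^*$, $\delta_z\leq1$ and $\sum_z\delta_z\leq R^dv$. There are $O(R^d)$ cubes, so H\"older's inequality gives $\sum_z\delta_z^\theta\leq CR^dv^\theta$.

\medskip\noindent\emph{Step 1: positive terms.} Let $z_1,\ldots,z_k$ be distinct, with $k\leq p$. Formula \eqref{eq:kr} and Lemma~\ref{lem:sep} with $m=0$ give $\E\prod_iX^*_{z_i}\leq C\prod_i\delta_{z_i}$. For exponents $1\leq a_i\leq p$, H\"older's inequality and Lemma~\ref{lem:local} then give
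\[
\E\prod_i(X^*_{z_i})^{a_i}
\leq\Big(\E\prod_iX^*_{z_i}\Big)^\theta\Big(\E\prod_i(X^*_{z_i})^{\frac{a_i-\theta}{1-\theta}}\Big)^{1-\theta}
\leq C\prod_i\delta_{z_i}^\theta .
\]
Expanding the powers and grouping equal indices, we obtain
\begin{equation}\label{eq:pos}
\E\Big(\sum_zX_z^*\Big)^p\leq C(1+R^dv^\theta)^p,\qquad
\E\Big(\sum_zX_z^2\Big)^{p/2}\leq C(1+R^dv^\theta)^{p/2}.
\end{equation}
This proves the claim on $\nu^*$.

\medskip\noindent\emph{Step 2: reduction to distinct indices.} Let $Z_j=\sum_zX_z^j$. Let $U$ be the sum of $X_{z_1}\cdots X_{z_p}$ over all $p$-tuples of distinct indices. By inclusion--exclusion over the partitions of $\{1,\ldots,p\}$, $U-Z_1^p$ is a linear combination of products $Z_{j_1}\cdots Z_{j_k}$, with $\sum_ij_i=p$ and some $j_i\geq2$. Its coefficients depend only on $p$. Since $|Z_j|\leq Z_2^{j/2}$ for $j\geq2$, Young's inequality gives
\[
|U-Z_1^p|\leq C\sum_{j=0}^{p-2}|Z_1|^jZ_2^{(p-j)/2}\leq\tfrac12Z_1^p+CZ_2^{p/2}.
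\]
Therefore
\begin{equation}\label{eq:newton}
Z_1^p\leq2U+CZ_2^{p/2}.
\end{equation}

\noindent\emph{Step 3: distinct indices.} For distinct $z_1,\ldots,z_p$, put $r_i=\max_{j\neq i}\rho(z_i-z_j)$. By \eqref{eq:kr} and \eqref{eq:sep},
\[
\Big|\E\prod_iX_{z_i}\Big|\leq C\prod_i\delta_{z_i}\,r_i^{m/2}.
\]
We claim that some forest $\mathcal F$ on $\{1,\ldots,p\}$ with $p/2$ edges satisfies
\[
\prod_ir_i^{1/2}\leq\prod_{\{i,j\}\in\mathcal F}\rho(z_i-z_j).
\]
Relabel so that $r_1\geq\cdots\geq r_p$. Once $k-1$ edges have been chosen, some vertex $i\leq2k-1$ is still isolated. Add an edge at $i$ that attains $r_i$. This creates no cycle, and $r_i\geq\sqrt{r_{2k-1}r_{2k}}$. The claim follows after $p/2$ steps.

Such a forest has $p/2$ components. Choose a root in each, and bound $\delta_{z_i}$ by $1$ at the other vertices. Summing from the leaves inwards, each edge contributes at most $\sigma_m(R)$ and each root at most $R^dv$. The number of forests depends only on $p$, so
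\[
|\E U|\leq C\big(R^dv\,\sigma_m(R)\big)^{p/2}.
\]
We conclude by \eqref{eq:newton} and \eqref{eq:pos}, since $v\leq v^\theta$ and $\sigma_m\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mod}}\label{ss:chain}

Write $n=R^d$. Using $\mu((u,\infty))$ as the last coordinate, we identify the parameter space with $[0,1]^{d+1}$ and its sup distance. Changing one coordinate by $\eta$ changes $[0,Rt]\times(u,\infty)$ by a product set with $v\leq\eta$. By Proposition~\ref{prop:box},
\[
\|\xi_R(s)-\xi_R(s')\|_p\leq C\big(n^{-1}+|s-s'|_\infty^\theta\big)^{1/2}.
\]

Let $j_0$ be the least integer with $2^{-j_0}\leq1/n$. Let $s^{(j)}$ be $s$ rounded down to the grid $2^{-j}\Z^{d+1}$. Let $\Delta_j$ be the largest increment of $\xi_R$ between points of this grid at distance at most $2^{-j}$. There are $O(2^{j(d+1)})$ such pairs, so
\[
\|\Delta_j\|_p\leq C\,2^{j(d+1)/p-j\theta/2},\qquad0\leq j\leq j_0 .
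\]

Next, put $\Delta^*=\sup_s|\xi_R(s)-\xi_R(s^{(j_0)})|$. The sets attached to $s$ and $s^{(j_0)}$ differ within $d+1$ slabs of the finest grid. There are $O(n)$ such slabs, and each has $v\leq1/n$. The domination $|\bar\nu_m|\leq\nu^*$ and the second bound of Proposition~\ref{prop:box} give
\[
\|\Delta^*\|_p\leq C\,n^{1/p}\,n^{1-\theta}\,n^{-1/2}.
\]

We may take $p$ large and $\theta$ close to $1$. Then $\|\Delta_j\|_p\leq C2^{-j\beta}$ and $\|\Delta^*\|_p\leq Cn^{-\beta}$. Let $j\leq j_0$ be maximal with $2^{-j}\geq\eta$, so that $2^{-j}\leq2\eta+1/n$. If $|s-s'|_\infty\leq\eta$, then $|s^{(j)}-s'^{(j)}|_\infty\leq2^{-j}$, and
\[
|\xi_R(s)-\xi_R(s')|\leq2\Delta^*+2\sum_{i=j}^{j_0}\Delta_i .
\]
This proves the estimate. The last assertion follows by taking $\eta=1$, since $\xi_R(t,\infty)=0$.\qed

\begin{remark}\label{rem:face}
The proof is unchanged if $x$ ranges over a coordinate subspace $V\supset E$ of dimension $k\geq1$, while $w$ still depends on the full jet. One replaces $E^\perp$ by $V\cap E^\perp$ in \eqref{eq:nu}, and $\Z^d$ by $V\cap\Z^d$. By stationarity, a Morse measure on a face $F$ of $T_R$ parallel to $V$ thus satisfies
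\begin{equation}\label{eq:face}
\Big\|\sup_u\big|\bar\nu_m(F\times(u,\infty))\big|\Big\|_p^2\leq CR^k\sum_{z\in V\cap\Z^d,\ |z|_\infty\leq R}\rho(z)^m .
\end{equation}
\end{remark}

\subsection{Curvatures as Morse measures}

The count $N_j$ is given by \eqref{eq:nu}, with $E=\R^d$ and $w$ the indicator of index $j$. For the curvatures we combine Crofton's formula with Morse theory, as in \cite{Mul17,KV18}.

\begin{lemma}\label{lem:morse}
For each $j$ there is a Morse measure $\nu_j$, independent of $R$, such that almost surely, for all $u$,
\[
L_j(R,u)=\nu_j(T_R\times(u,\infty))+\sum_F\nu_{j,F}(F\times(u,\infty))+O(1).
\]
The sum runs over the open faces of $T_R$ with $1\leq\dim F\leq d-1$. Each $\nu_{j,F}$ is a Morse measure on $F$ whose mixing measure has bounded mass. The error is at most $2^d$ in absolute value.
\end{lemma}

\begin{proof}
If $u$ is not a critical value of $f$ on $T_R$ or on any face, the set $\{f\geq u\}\cap T_R$ has positive reach. Crofton's formula \cite{Fed59} states that
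\[
L_j(R,u)=c_{d,j}\int\int_{E^\perp}\chi\big(\{f\geq u\}\cap T_R\cap(b+E)\big)\,\dd b\,\dd E,
\]
where $\dd E$ is the invariant probability on subspaces of dimension $d-j$.

For almost every $(E,b)$, the slice $b+E$ is transverse to all faces. Since $\nabla f(0)$ is non-degenerate, $f$ is then almost surely a Morse function on the polytope $T_R\cap(b+E)$, by \cite[Propositions 6.5 and 6.11]{AW09}. By Sard's theorem, a level $u$ as above is regular on almost every slice. Morse's theorem \cite[Section 9.3]{AT07} expresses the Euler characteristic as a sum over the faces $F$ of $T_R$, the interior included. If $F$ has direction $V$, its term counts the points of $F\cap(b+E)$ where $\nabla_{E\cap V}f=0$ and $f>u$, with weight
\[
(-1)^{\operatorname{ind}(-\nabla^2_{E\cap V}f)}\ \one\{\nabla_Ef\in\mathcal C_{E,F}\}.
\]
Here $\mathcal C_{E,F}$ is the projection on $E$ of the outer normal cone of $T_R$ along $F$. It depends on neither $b$ nor $R$.

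Faces of dimension less than $j$ miss almost every slice. For the others and almost every $E$, orthogonal projection maps $V\cap(E\cap V)^\perp$ bijectively onto $E^\perp$, with Jacobian at most $1$. After this change of variables, each term has the form \eqref{eq:nu} on $V$. Vertices occur only for $j=0$, and each contributes at most $1$. The identity extends to the critical levels by right-continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:ks}}

Assume $(H2)$, and let $\nu$ be a Morse measure with kernels $G_I$. By \eqref{eq:bar},
\begin{equation}\label{eq:split}
(\nu-\E\nu)(A\times I)=\sum_{|a|\leq2}c_a(I)\int_A\partial^af+\bar\nu_2(A\times I),
\end{equation}
where the $c_a$ are deterministic signed measures with $|c_a|\leq C\mu$.

\medskip\noindent\emph{Step 1: the first chaos.} Put $W_a(t)=R^{-d/2}\int_{[0,Rt]}\partial^af$. Since $S$ is bounded, Plancherel's theorem gives $\E|W_0(t)-W_0(t')|^2\leq C|t-t'|$. By scaling and dominated convergence, the covariance of $W_0$ tends to $(2\pi)^dS(0)\prod_i(t_i\wedge t_i')$. As $W_0$ is Gaussian, Kolmogorov's criterion shows that it converges in law in the uniform norm, and that $\sup|W_0|$ is bounded in every $L^p$.

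Let $F\subset T_R$ be an axis-parallel box of dimension $k\leq d$ and $k$-dimensional volume $|F|$. We split the spectral integral at $|\lambda|=R^\varepsilon$, with $\varepsilon=1/(4d+16)$, and use Plancherel's theorem along $F$. For $|a|\leq2$ this gives
\begin{equation}\label{eq:lin}
\Var\int_F\partial^af\leq CR^{(d+4)\varepsilon}|F|+|F|^2\int_{|\lambda|>R^\varepsilon}|\lambda|^4S(\lambda)\,\dd\lambda\leq CR^{1/4}|F|,
\end{equation}
because $S$ has moments of all orders. If $a\neq0$, integrating in one variable writes $R^{d/2}W_a(t)$ as a difference of two such integrals with $k=d-1$. Hence
\[
\E|W_a(t)-W_a(t')|^2\leq C\min\big(R^{1/4}|t-t'|,\,R^{-3/4}\big)\leq CR^{-1/4}|t-t'|^{1/2}.
\]
By Kolmogorov's criterion, $\sup|W_a|\to0$ in every $L^p$ for $a\neq0$.

\medskip\noindent\emph{Step 2: finite-dimensional laws.} Fix $q\geq2$. By \eqref{eq:l2}, the covariances of $Y$ belong to $L^q(\R^d)$. The Breuer--Major theorem for vector-valued fields \cite{NT20} states that, under this condition, normalized integrals of a square-integrable function of Hermite rank $q$ over growing cubes are asymptotically Gaussian. After a linear change of variables, it applies to
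\[
R^{-d/2}\int_{[0,Rt]}G_I^{(q)}(Y(x))\,\dd x .
\]
By dominated convergence, the covariance of two such variables tends to
\[
\prod_i(t_i\wedge t_i')\int_{\R^d}\E\big[G_I^{(q)}(Y(0))\,G_{I'}^{(q)}(Y(x))\big]\,\dd x .
\]
For vectors of chaos elements with convergent covariances, componentwise Gaussian convergence implies joint convergence \cite{PT05}. So any finite family of these variables and of values of $W_0$ is asymptotically Gaussian. This remains true for several Morse measures.

It remains to show that
\begin{equation}\label{eq:tail}
\lim_{m\to\infty}\limsup_{R\to\infty}R^{-d}\Var\bar\nu_m([0,Rt]\times I)=0 .
\end{equation}
We may replace $[0,Rt]$ by the union of the cubes $Q_z$ that it contains. Indeed, the remaining set has $v=O(1/R)$, and is negligible by Proposition~\ref{prop:box}. The upper limit in \eqref{eq:tail} is therefore at most
\[
\sum_{z\in\Z^d}\big|\Cov\big(\bar\nu_m(Q_0\times I),\bar\nu_m(Q_z\times I)\big)\big| .
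\]
Each of the finitely many terms with $\rho(z)>1/16$ is at most $\Var\bar\nu_m(Q_0\times I)$, which tends to $0$ as $m\to\infty$. By \eqref{eq:two}, each other term is at most $C\sum_{q\geq m}(8\rho(z))^q\leq C2^{-m}\rho(z)^2$, with $C$ independent of $m$. Now \eqref{eq:l2} gives \eqref{eq:tail}.

\medskip\noindent\emph{Step 3: conclusion.} By \eqref{eq:l2}, $\sigma_2(R)$ is bounded. Theorem~\ref{thm:mod} with $m=2$, Step 1 and \eqref{eq:split} show that the fields in (ii) are asymptotically equicontinuous, and that their uniform norms are bounded in every $L^p$. With Step 2, this proves (ii), the continuity of the limit \cite[Theorem 1.5.7]{VW96} and the convergence of moments.

For (i), apply (ii) at $t=(1,\ldots,1)$ and use Lemma~\ref{lem:morse}. We decompose each centered face term as in \eqref{eq:split}. By \eqref{eq:lin} and \eqref{eq:face}, its supremum over $u$ has $L^p$ norm $O(R^{(d-1)/2+1/8})=o(R^{d/2})$. This proves Theorem~\ref{thm:main}.

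\medskip
For the corollary, note that $\nabla^2f(0)$ is independent of $\nabla f(0)$. Its support is a linear space containing the invertible matrix $\nabla^2K(0)=\E[f(0)\nabla^2f(0)]$. By the Kac--Rice formula, $\E N_R=cR^d$ with $c>0$, and $N_R/R^d\to c$ in probability by (i). Let $\widetilde N_R(u)$ be the centered number of critical values above $u$. When $N_R>0$,
\[
\sqrt{N_R}\,\big(\mathsf F_R(u)-\mathsf F(u)\big)=\frac{(1-\mathsf F(u))\,\widetilde N_R(-\infty)-\widetilde N_R(u)}{\sqrt{N_R}} .
\]
The function $\mathsf F$ is continuous by \eqref{eq:G}. The claim follows from (i) and Slutsky's lemma.\qed

\subsection{Proof of Theorem \ref{thm:wave}}

Here $\Delta f=-f$ and $\rho(z)\leq C(1+|z|)^{-(d-1)/2}$. Let $\nu$ be the Morse measure on $\R^d$ attached to $X_R$, and put $I=(u,\infty)$, so that $M(u)=G_I(\R^\ell)$. Theorem~\ref{thm:mod} bounds the $L^p$ norm of $\sup_u|\bar\nu_3(T_R\times I)|$ by $C\sqrt{R^d\sigma_3(R)}$. This is the announced error. It remains to treat the first two chaoses and the faces.

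\medskip\noindent\emph{First chaos and faces.} Cover the unit sphere by the regions $\{\pm\lambda_i\geq d^{-1/2}\}$. On each, the other $d-1$ coordinates form a chart with bounded Jacobian. Let $F$ be $T_R$ or one of its faces. The Fourier transform of Lebesgue measure on $F$ is a product whose $i$-th factor is bounded in this region. Each other factor has squared integral $O(R)$ over $[-1,1]$. Hence $\Var\int_F\partial^af\leq CR^{d-1}$ for $|a|\leq2$.

On a proper face, the right side of \eqref{eq:face} with $m=2$ is $O(R^{d-1}\log R)$. So the suprema over $u$ of the first chaos and of the centered face terms are $O(R^{d/2})$ in $L^p$.

\medskip\noindent\emph{Second chaos.} The kernel $G_I$ is invariant under the orthogonal group. The jet consists of $f$, $\nabla f$ and the traceless part of $\nabla^2f$, which carry inequivalent irreducible representations. Since $f^2$, $|\nabla f|^2$ and the squared Frobenius norm $|\nabla^2f|^2$ all have mean $1$,
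\[
G_I^{(2)}(Y)=\alpha_0(f^2-1)+\alpha_1(|\nabla f|^2-1)+\alpha_2(|\nabla^2f|^2-1),
\]
where the $\alpha_i$ are bounded functions of $u$. Moreover,
\[
|\nabla f|^2-f^2=\operatorname{div}(f\nabla f),\qquad
|\nabla^2f|^2-|\nabla f|^2=\operatorname{div}(\nabla^2f\,\nabla f).
\]
The resulting integrals over $\partial T_R$ lie in the second chaos and have variance $O(R^{d-1}\log R)$. By hypercontractivity, they are $O(R^{d/2})$ in $L^p$. Up to this error, the second chaos is $(\alpha_0+\alpha_1+\alpha_2)\int_{T_R}(f^2-1)$.

Evaluating $G_I^{(2)}$ at $y=0$ gives
\[
\alpha_0+\alpha_1+\alpha_2=\tfrac12\int(|y|^2-\ell)\,G_I(\dd y).
\]
For our weights, $w\,|\det\nabla_E^2f|$ is continuous and positively homogeneous of degree $\dim E$ on the support of $\gamma_E$, which has dimension $\ell-\dim E$. Thus $M$ is $C^1$, and a dilation of $y$ gives, for $\tau$ near $1$,
\[
M(u/\tau)=\tau^{-\ell}\int e^{(1-\tau^{-2})|y|^2/2}\,G_I(\dd y).
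\]
Differentiating at $\tau=1$ yields $\alpha_0+\alpha_1+\alpha_2=-uM'(u)/2$. This proves the estimate.

\medskip\noindent\emph{The limit.} The Bessel asymptotics of $K$ give
\[
\Var\int_{T_R}f^2=2\iint_{T_R^2}K(x-y)^2\,\dd x\,\dd y\sim c_dR^{d+1},\qquad c_d>0 .
\]
Write $\int_{T_R}(f^2-1)=\sum_i\omega_i(g_i^2-1)$, where the $g_i$ are independent standard normals and the $\omega_i$ are the eigenvalues of the covariance operator on $L^2(T_R)$. In each chart above, Minkowski's inequality in $x_i$ and Plancherel's theorem in the other variables give $\int|\widehat h|^2\leq CR\|h\|_{L^2}^2$ for $h\in L^2(T_R)$. Hence $\max_i\omega_i\leq CR=o(R^{(d+1)/2})$. By Lyapunov's theorem, $-\frac12R^{-(d+1)/2}\int_{T_R}(f^2-1)$ converges in law to a non-degenerate Gaussian variable $\mathcal Z$. The error in the estimate is $o(R^{(d+1)/2})$, which completes the proof.\qed

\end{document}
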